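\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Restriction for negatively curved surfaces]{A short proof of a restriction estimate for negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Br}{\mathrm{Br}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo--Oh and Buschenhenke--M\"uller--Vargas that the extension operator of a smooth negatively curved surface in $\R^3$ maps $L^q$ to $L^p$ whenever $p>3.25$ and $p>2q'$.
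\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a real function that is smooth near $[-1,1]^2$, and let $S$ be the surface parametrized by $\Phi(\xi)=(\xi,h(\xi))$. Its extension operator is
\[
E_hf(x)=\int f(\xi)\,e\big(x'\cdot\xi+x_3h(\xi)\big)\,d\xi,\qquad x=(x',x_3)\in\R^2\times\R,
\]
where $e(t)=e^{2\pi it}$. When the Hessian $\nabla^2h$ is everywhere invertible, Stein's restriction conjecture predicts that $E_h$ maps $L^q([-1,1]^2)$ to $L^p(\R^3)$ for $p>3$ and $p\ge 2q'$.

For positive Gaussian curvature, Tao \cite{Tao03} reached $p>10/3$ by the bilinear method. Bourgain and Guth \cite{BG} went further with their broad-narrow analysis, and Guth \cite{Guth16} obtained $p>3.25$ by polynomial partitioning. Wang and Wu \cite{WW24} proved the range $p>22/7$, and the manuscript \cite{OAI} announces the range $p=q>3$.

For negative curvature the model is $h(\xi)=\xi_1\xi_2$. Here $p>10/3$ is due to Lee \cite{Lee} and Vargas \cite{Vargas}, $p>3.25$ to Cho and Lee \cite{CL} (see also \cite{Kim,Stovall}), and $p>22/7$ to Demeter and Wu \cite{DW}. The preprint \cite{Temur} derives the full range for this model from \cite{DW} and a recent geometric theorem of OpenAI. General negatively curved surfaces were first treated by Guo and Oh \cite{GO} and by Buschenhenke, M\"uller and Vargas \cite{BMV}, who independently proved the following.

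\begin{thm}\label{main}
Suppose that $\det\nabla^2h<0$ on $[-1,1]^2$. If $p>3.25$ and $p>2q'$, then
\[
\|E_hf\|_{L^p(\R^3)}\le C_{h,p,q}\|f\|_{L^q([-1,1]^2)}
\]
for every $f:[-1,1]^2\to\C$.
\end{thm}

Guo, Liu and Xi \cite{GLX} have since extended this to $p>22/7$, using bilinear refined decoupling and incidence estimates. Craig and Stovall \cite{CS} then reached the line $p=2q'$ under a finite type hypothesis. The purpose of this paper is to give a simpler proof of Theorem \ref{main}. We do not improve its range.

The source of difficulty is that $S$ may contain lines, or nearly contain them, in irregular positions. Bilinear estimates fail along such lines, so the strips around them have to be treated by rescaling. In \cite{GO} and \cite{BMV} these strips are built into the definition of a broad point, and broadness must then be recovered at every step of the polynomial partitioning induction. In \cite{GO} this involves $d+2$ frequency scales for a phase of degree $d$, together with a long case analysis.

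Our simplification is to keep the strips out of that induction. We fix $A$ frequency squares, any two of which satisfy a bilinear transversality condition, and we estimate the $k$-th largest of the corresponding $A$ extensions. Write $s_k(z)$ for the $k$-th largest of the moduli of the coordinates of $z\in\C^A$. The whole broad-narrow analysis on the wall is then replaced by the inequality
\[
s_{k+1}(z+z')\le s_k(z)+s_2(z'),
\]
where $z$ is the transverse part and $z'$ is the tangential part. Each increase of $k$ improves the exponent of $R$, and for large $k$ the loss is $R^\epsilon$. The strips appear only in a single pointwise inequality, \eqref{broadnarrow}, which follows from a covering lemma and inclusion--exclusion. No decoupling theorem and no bilinear or multilinear restriction theorem is used. We quote Guth's partitioning theorem and his two lemmas on tubes near a variety, the $\epsilon$-removal lemma, and Milnor's bound for the number of components of a semialgebraic set. All but the last are also quoted in \cite{GO}.

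Most of the ingredients have earlier sources. The partitioning scheme, its exponents and the use of the Fefferman--C\'ordoba $L^4$ argument on the wall are from \cite{Guth16}. The idea of a large integer $A$ that is used up during the induction is from \cite{Guth18}, and broad functions defined by an $A$-th largest value appear in \cite{WW22}. The reduction to polynomials and the rescaling of bad strips follow \cite{GO}. The transversality quantity $\Gamma$ below is Lee's \cite{Lee}, and \cite{BMV} observes that a lower bound for it at one of the two points is enough. Covering results of the type of Lemma \ref{cover} occur in \cite{GO,BMV,GLX}. The closest is in \cite{GLX}, where exactly degenerate pairs are described by B\'ezout's theorem; our proof is a quantitative form of that argument.

\medskip
\noindent{\bf Notation.} Put $p_0=13/4$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. Each section specifies what $C$ may depend on. We write $f_V=f1_V$, and $Ef=E_hf$ when $h$ is fixed. For $u=(u_1,u_2)$ we put $u^\perp=(-u_2,u_1)$, so that $\det(u,y)=u^\perp\cdot y$. The vector $v(\xi)=(-\nabla h(\xi),1)$ is normal to $S$. The symbol $B_R$ stands for an arbitrary ball of radius $R\ge1$ in $\R^3$. By modulating $f$ we may center it at the origin.

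\section{Reduction to polynomial phases}

Fix an integer $d\ge2$ and an exponent $q_0\in(13/5,13/4]$. Let $\Hd$ be the set of real polynomials $h$ of degree at most $d$ such that $h(0)=0$, $\nabla h(0)=0$ and, in operator norm,
\[
\|\nabla^2h(\xi)-J\|\le\frac1{100}\quad\text{for }|\xi|\le10,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The coefficients of these polynomials are bounded in terms of $d$. Let $\CC(R)$ be the least constant such that
\[
\|E_hf\|_{L^{p_0}(B_R)}\le\CC(R)|\Omega|^{1/q_0}
\]
for all $h\in\Hd$, all balls $B_R$, all measurable $\Omega\subset[-1,1]^2$ and all $f$ with $|f|\le1_\Omega$. It is finite, because $|E_hf|\le|\Omega|$.

\begin{thm}\label{poly}
For every $\epsilon>0$ and $R\ge1$ we have $\CC(R)\le C_{\epsilon,d,q_0}R^\epsilon$.
\end{thm}

We first record how $E_h$ transforms. Given $a\in\R^2$, an invertible matrix $\Lambda$ and $\mu>0$, put
\begin{equation}\label{newphase}
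\tilde h(\zeta)=\mu^{-1}\big(h(a+\Lambda\zeta)-h(a)-\nabla h(a)\cdot\Lambda\zeta\big),\qquad \tilde f(\zeta)=f(a+\Lambda\zeta).
\end{equation}
Then $|E_hf(x)|=|\det\Lambda|\,\big|E_{\tilde h}\tilde f\big(\Lambda^T(x'+x_3\nabla h(a)),\mu x_3\big)\big|$. If $\|\Lambda\|$, $\mu$ and $|\nabla h(a)|$ are $O(1)$, it follows that
\begin{equation}\label{change}
\|E_hf\|_{L^{p_0}(B_R)}\le|\det\Lambda|\,\big(\mu|\det\Lambda|\big)^{-1/p_0}\|E_{\tilde h}\tilde f\|_{L^{p_0}(B')},
\end{equation}
where $B'$ is a ball of radius $O(R)$. Such a ball is covered by $O(1)$ balls of radius $R$.

\begin{lem}\label{normalize}
Let $M\ge 1$, and let $h$ be a polynomial of degree at most $d$ with coefficients bounded by $M$. Suppose that $\Omega\subset[-M,M]^2$, that $\det\nabla^2h\le-1/M$ on $\Omega$, and that $|f|\le1_\Omega$. Then
\[
\|E_hf\|_{L^{p_0}(B_R)}\le C_{M,d}\,\CC(R)|\Omega|^{1/q_0}.
\]
\end{lem}

\begin{proof}
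Constants here depend on $M$ and $d$. For $a\in\Omega$ there is a matrix $\Lambda_a$ with $\Lambda_a^T\nabla^2h(a)\Lambda_a=J$ and $\|\Lambda_a^{\pm1}\|\lesssim1$. Take $\Lambda=\lambda\Lambda_a$ and $\mu=\lambda^2$ in \eqref{newphase}. Then $\nabla^2\tilde h=J+O(\lambda)$ for $|\zeta|\le10$, so $\tilde h\in\Hd$ for a small $\lambda=\lambda(M,d)$. Split $\Omega$ into $O(1)$ pieces, each contained in $a+\lambda\Lambda_a[-1,1]^2$ for some $a\in\Omega$, and apply \eqref{change} to each piece.
\end{proof}

We will use Tao's $\epsilon$-removal lemma \cite[Theorem 1.2]{Tao99}, in the off-diagonal form recorded in \cite[Theorem 5.3]{Kim}.

\begin{lem}[$\epsilon$-removal]\label{removal}
Let $h$ be smooth with $\det\nabla^2h\ne0$ on a closed square $U$ containing $[-1,1]^2$ in its interior, and let $2\le q\le p<\infty$. Suppose that $\|E_hf\|_{L^p(B_R)}\le C_\epsilon R^\epsilon\|f\|_q$ for all $\epsilon>0$, all $B_R$ and all $f$ supported in $U$. Then $E_h$ maps $L^q([-1,1]^2)$ to $L^{\tilde p}(\R^3)$ for every $\tilde p>p$.
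\end{lem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{poly}]
Constants here may depend on $h$, $\epsilon$ and the exponents. Choose a square $U$ as in Lemma \ref{removal}. Let $|f|\le1_\Omega$ with $\Omega\subset U$, and let $B_R$ be centered at the origin, with $R$ large. Cut $U$ into $O(R^{2\epsilon})$ squares $\Box$ of side at most $R^{-\epsilon}$. Let $h_\Box$ be the Taylor polynomial of $h$ of degree $d=\lceil10/\epsilon\rceil$ at the center of $\Box$. Its coefficients are $O(1)$, and on $\Box$ we have $-\det\nabla^2h_\Box\gtrsim1$ and $|h-h_\Box|\lesssim R^{-10}$. Hence $|E_hf_\Box-E_{h_\Box}f_\Box|\lesssim R^{-9}|\Omega|$ on $B_R$. Applying Lemma \ref{normalize} and Theorem \ref{poly} to each $\Box$, we get
\[
\|E_hf\|_{L^{p_0}(B_R)}\lesssim R^{3\epsilon}|\Omega|^{1/q_0}.
\]

Now let $q_1>q_0$, and let $f$ be supported in $U$ with $\|f\|_{q_1}=1$. Decompose $f$ according to the sets $\{|f|\le1\}$ and $\{2^j<|f|\le2^{j+1}\}$, $j\ge0$, the latter having measure at most $2^{-jq_1}$. Summing a geometric series gives $\|E_hf\|_{L^{p_0}(B_R)}\lesssim R^{3\epsilon}$. Since $q_0$ and $\epsilon$ are arbitrary, Lemma \ref{removal} shows that $E_h:L^{q_1}\to L^{p_1}$ for all $p_1>13/4$ and $13/5<q_1\le13/4$.

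Interpolation with $E_h:L^1\to L^\infty$ gives $E_h:L^{\tilde q}\to L^p$ for $p>p_1$ and $\tilde q'=pq_1'/p_1$. As $(p_1,q_1)\to(13/4,13/5)$ we have $q_1'/p_1\to1/2$. So if $p>2q'$ we can arrange that $\tilde q<q$, and H\"older's inequality finishes the proof.
\end{proof}

\section{Bad strips and bad pairs}\label{geometry}

From now on $h\in\Hd$ and $H=\nabla^2h$. We let $K$ be a dyadic number that is large in terms of $d$. In this section implicit constants depend only on $d$.

For $|\xi|\le10$ the eigenvalues of $H(\xi)$ are within $1/100$ of $1$ and $-1$. Factoring the quadratic form in an eigenbasis, we see that $w\mapsto H(\xi)w\cdot w$ has four zeros on the unit circle, which we call the \emph{null directions} at $\xi$. We also see that for unit vectors $w$,
\begin{equation}\label{null}
|H(\xi)w\cdot w|\le\eta\quad\Longrightarrow\quad w\text{ is within $O(\eta)$ of a null direction at }\xi.
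\end{equation}
Moreover, $\frac12|\xi-\xi'|\le|\nabla h(\xi)-\nabla h(\xi')|\le2|\xi-\xi'|$ for $|\xi|,|\xi'|\le10$.

\subsection{Bad strips}
We say that $(w,b)\in S^1\times[-3,3]$ defines a \emph{bad line} if
\[
|\partial_w^2h(sw+bw^\perp)|\le K^{-1}\qquad\text{for all }|s|\le3.
\]
Among such $(w,b)$ choose a maximal $K^{-1}$-separated set. To each of its elements associate the \emph{bad strip}
\[
L_{w,b}=\{\xi\in[-1,1]^2:|\xi\cdot w^\perp-b|\le4K^{-1}\}.
\]
Let $\F$ be the family consisting of these strips and of the dyadic squares of side $K^{-1}$ in $[-1,1]^2$. Put
\[
\kappa=1-\frac2{p_0}-\frac1{q_0}=\frac5{13}-\frac1{q_0}>0.
\]

\begin{lem}\label{flat}
Every point lies in $O(1)$ members of $\F$. If $\Omega\subset[-1,1]^2$ lies in the $K^{-1}$-neighborhood of a member of $\F$ and $|f|\le1_\Omega$, then
\[
\|Ef\|_{L^{p_0}(B_R)}\lesssim K^{-\kappa}\CC(R)|\Omega|^{1/q_0}.
\]
\end{lem}

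\begin{proof}
If $\xi\in L_{w,b}$, then $|H(\xi)w\cdot w|\lesssim K^{-1}$. So $w$ is within $O(K^{-1})$ of a null direction at $\xi$, and $b$ is within $4K^{-1}$ of $\xi\cdot w^\perp$. By separation there are $O(1)$ such $(w,b)$.

For the second claim we use \eqref{newphase} with $\mu=|\det\Lambda|$, so that $\det\nabla^2\tilde h(\zeta)=\det H(a+\Lambda\zeta)$. For a square, let $a$ be its center and $\Lambda=K^{-1}I$. For the strip $L_{w,b}$, let $a=bw^\perp$ and $\Lambda(s,t)=sw+K^{-1}tw^\perp$. In both cases $\nabla^2\tilde h=O(1)$ on $[-1,1]^2$. The only entry for which this is not immediate is
\[
\partial_s^2\tilde h(s,t)=K\,\partial_w^2h\big(sw+(b+K^{-1}t)w^\perp\big)
\]
in the case of a strip, and it is $O(1)$ because the line is bad. Thus $\tilde h$ has coefficients $O(1)$. The preimage of $\Omega$ lies in $[-5,5]^2$ and has measure $|\Omega|/\mu$, and $\det\nabla^2\tilde h\le-1/2$ on it. Now \eqref{change} and Lemma \ref{normalize} give the estimate with the factor $\mu^\kappa\le K^{-\kappa}$.
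\end{proof}

\subsection{Bad pairs}
For $\xi,\xi'\in[-1,1]^2$ define
\[
\Gamma(\xi,\xi')=H(\xi)u^\perp\cdot u^\perp,\qquad\text{where }u=\nabla h(\xi)-\nabla h(\xi').
\]
Put $\sigma=K^{-d-3}$. The pair $(\xi,\xi')$ is \emph{bad} if both $|\Gamma(\xi,\xi')|<\sigma$ and $|\Gamma(\xi',\xi)|<\sigma$. Otherwise it is \emph{good}. This notion is symmetric, and $(\xi,\xi)$ is bad.

\begin{lem}\label{cover}
For every $a\in[-1,1]^2$, the set of $\xi\in[-1,1]^2$ for which $(a,\xi)$ is bad is covered by $O(1)$ members of $\F$.
\end{lem}

\begin{proof}
The points with $|\xi-a|\le K^{-1}$ are covered by $O(1)$ squares. Suppose that $(a,\xi)$ is bad and $|\xi-a|>K^{-1}$. Put $\eta=K^2\sigma=K^{-d-1}$ and $u=\nabla h(\xi)-\nabla h(a)$. Since $|u|\ge(2K)^{-1}$, the unit vector $\omega=u^\perp/|u|$ satisfies
\[
|H(a)\omega\cdot\omega|\le4\eta,\qquad|H(\xi)\omega\cdot\omega|\le4\eta,\qquad\omega\cdot u=0.
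\]
By \eqref{null}, $\omega=w+O(\eta)$ for a null direction $w$ at $a$. Therefore the polynomial $g=\partial_wh-\partial_wh(a)$ satisfies
\begin{equation}\label{small}
|g(\xi)|+|\partial_wg(\xi)|\lesssim\eta.
\end{equation}
There are four choices of $w$. So we fix one and cover the points of $[-1,1]^2$ that satisfy \eqref{small}.

Use the coordinates $\xi=sw+tw^\perp$. On $[-2,2]^2$ we have
\[
|\partial_sg|=|(H-H(a))w\cdot w|\le\tfrac1{50},\qquad|\nabla g|=|Hw|\ge\tfrac{99}{100},
\]
and hence $|\partial_tg|\ge1/2$. Since $g(a)=0$ and $|a|\le\sqrt2$, the zero set of $g$ in $[-2,2]^2$ is the graph of a smooth function $t=\gamma(s)$ defined for all $|s|\le2$. If $(s,t)$ satisfies \eqref{small}, then $t=\gamma(s)+O(\eta)$. Consequently $(s,\gamma(s))$ belongs to
\[
X=\{(s,t)\in[-2,2]^2:\ g=0,\ |\partial_sg|\le C\eta\}
\]
for a suitable $C=C(d)$. A planar set defined by $O(1)$ non-strict polynomial inequalities of degree $O(1)$ has $O(1)$ connected components \cite[Theorem 3]{Milnor}. So $X$ is the graph of $\gamma$ over a union of $O(1)$ intervals $I$.

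Fix one such $I$. On it $|\gamma'|=|\partial_sg/\partial_tg|\lesssim\eta$, so $\gamma=b+O(\eta)$ on $I$ for some $b\in[-2,2]$. Thus the points that satisfy \eqref{small} and have $s\in I$ also have $t=b+O(\eta)$. If $|I|\le K^{-1}$, they are covered by $O(1)$ squares.

Suppose that $|I|>K^{-1}$. The polynomial $s\mapsto g(s,b)$ has degree less than $d$ and is $O(\eta)$ on $I$. By Lagrange interpolation at $d$ equally spaced points of $I$, its coefficients are $O(K^{d-1}\eta)=O(K^{-2})$. Its derivative is $\partial_w^2h(sw+bw^\perp)$, so $(w,b)$ defines a bad line. One of the chosen parameters $(w',b')$ is within $K^{-1}$ of $(w,b)$, and $L_{w',b'}$ contains all the points in question.
\end{proof}

The next lemma is the only property of good pairs that we need. Let $r$ be the largest dyadic number not exceeding $c\sigma$, where $c=c(d)>0$ is small.

\begin{lem}\label{four}
Let $(a_1,a_2)$ be a good pair, and let $\xi_j,\xi_j'\in B(a_j,2r)$ for $j=1,2$. Then $|\xi_1-\xi_2|\gtrsim\sigma$. Suppose in addition that, for some $\rho>0$ and some unit vector $n\in\R^3$, we have $|n\cdot v(\xi)|\le\rho$ at all four points and
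\[
|\Phi(\xi_1)+\Phi(\xi_2)-\Phi(\xi_1')-\Phi(\xi_2')|\le\rho.
\]
Then $|\xi_1-\xi_1'|+|\xi_2-\xi_2'|\lesssim\rho/\sigma$.
\end{lem}

\begin{proof}
By symmetry we may assume that $|\Gamma(a_1,a_2)|\ge\sigma$. Then $u=\nabla h(a_1)-\nabla h(a_2)$ satisfies $|u|\gtrsim\sigma$, which gives the first claim. For the second we may assume that $\rho<1/2$. Then $n=(n',n_3)$ has $|n'|\gtrsim1$.

Put $y=\xi_1-\xi_1'$, so that $\xi_2'-\xi_2=y+O(\rho)$. Apply the mean value theorem to $h(\xi_1)-h(\xi_1')$ and to $h(\xi_2')-h(\xi_2)$, which differ by at most $\rho$. This gives
\[
u_1\cdot y=O(\rho)\qquad\text{for some }u_1=u+O(r).
\]
Next, consider the vectors
\[
u_2=\nabla h(\xi_1)-\nabla h(\xi_2)=u+O(r),\qquad\nabla h(\xi_1)-\nabla h(\xi_1')=\bar Hy,
\]
where $\bar H=H(a_1)+O(r)$ is the average of $H$ over the segment $[\xi_1',\xi_1]$. Both vectors are bounded and have inner product $O(\rho)$ with $n'$. So their determinant is $O(\rho)$, that is,
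\[
\bar Hu_2^\perp\cdot y=O(\rho).
\]
These two linear equations for $y$ have bounded coefficients. Their determinant is $u_1^\perp\cdot\bar Hu_2^\perp=\Gamma(a_1,a_2)+O(r)$, which has modulus at least $\sigma/2$. Hence $|y|\lesssim\rho/\sigma$.
\end{proof}

\section{Setup: The broad function and wave packets}

\subsection{The broad function}
Partition $[-1,1]^2$ into dyadic squares $\tau$ of side $r$. We call a pair of squares good or bad according to the pair of their centers. For an integer $A\ge2$, define
\[
\Br_AEf(x)=\max_{\tau_1,\dots,\tau_A\text{ pairwise good}}\ \min_{1\le j\le A}|Ef_{\tau_j}(x)|,
\]
with the value $0$ if there is no such tuple.

\begin{thm}\label{broad}
For every $\epsilon>0$ there is an integer $A$, depending only on $\epsilon$, such that
\[
\int_{B_R}(\Br_AEf)^{p_0}\le C_{\epsilon,d,K}R^\epsilon\|f\|_2^3\|f\|_\infty^{1/4}
\]
for all $h\in\Hd$, all $K$ that are large in terms of $d$, all $B_R$ and all $f:[-1,1]^2\to\C$.
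\end{thm}

\begin{proof}[Proof of Theorem \ref{poly} assuming Theorem \ref{broad}]
For $F\in\F$, let $F^*$ be the union of the squares $\tau$ whose centers lie in $F$. Let $\G$ be the family of all nonempty intersections of one or more of the sets $F^*$. By Lemma \ref{flat}, every point lies in $O(1)$ sets $F^*$, and therefore in $O(1)$ members of $\G$, with constants depending only on $d$. We claim that for some $C=C(d)$,
\begin{equation}\label{broadnarrow}
|Ef(x)|\le4r^{-2}\,\Br_AEf(x)+2^{CA}\max_{G\in\G}|Ef_G(x)|.
\end{equation}

Fix $x$, and call $\tau$ \emph{significant} if $|Ef_\tau(x)|>\Br_AEf(x)$. A maximal pairwise good collection of significant squares has fewer than $A$ members, by the definition of $\Br_A$. Every significant square forms a bad pair with one of these members. By Lemma \ref{cover}, all significant squares therefore lie in a set $V=F_1^*\cup\dots\cup F_N^*$ with $N\le CA$. The squares outside $V$ contribute at most the first term of \eqref{broadnarrow}. By inclusion--exclusion, $1_V$ is a signed sum of fewer than $2^N$ functions $1_G$ with $G\in\G$. This proves \eqref{broadnarrow}.

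Now let $|f|\le1_\Omega$. Each $G\in\G$ lies in the $K^{-1}$-neighborhood of a member of $\F$. Using Lemma \ref{flat}, the bounded overlap of $\G$ and $p_0\ge q_0$, we obtain
\begin{align*}
\Big\|\max_{G}|Ef_G|\Big\|_{L^{p_0}(B_R)}&\lesssim K^{-\kappa}\CC(R)\Big(\sum_G|\Omega\cap G|^{p_0/q_0}\Big)^{1/p_0}\\
&\lesssim K^{-\kappa}\CC(R)|\Omega|^{1/q_0},
\end{align*}
again with constants depending only on $d$. By Theorem \ref{broad}, the $L^{p_0}(B_R)$ norm of $\Br_AEf$ is at most $C_{\epsilon,d,K}R^\epsilon|\Omega|^{6/13}$, and $|\Omega|^{6/13}\le4|\Omega|^{1/q_0}$. Hence
\[
\CC(R)\le C_{\epsilon,d,K}R^\epsilon+C_d\,2^{CA}K^{-\kappa}\CC(R).
\]
Since $A$ does not depend on $K$, we can choose $K$ so that $C_d2^{CA}K^{-\kappa}\le1/2$. As $\CC(R)$ is finite, the last term can be absorbed.
\end{proof}

\subsection{Wave packets}
Fix a small $\delta>0$. In the rest of the paper implicit constants may depend on $d$, $K$, $A$ and $\delta$. The constants in exponents such as $R^{O(\delta)}$ are absolute.

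We work with functions $f=(f_1,\dots,f_A)\in L^2(\R^2;\C^A)$ supported in $B(0,3)$, on which $E$ acts componentwise. Put
\[
[f]_R=\sup_\theta\Big(\frac1{|\theta|}\int_\theta|f|^2\Big)^{1/2},
\]
where the supremum is over all axis-parallel squares of side $R^{-1/2}$. Then
\begin{equation}\label{avg}
\|f\|_2\lesssim[f]_{R'}\lesssim[f]_R\le\|f\|_\infty\qquad\text{for }1\le R'\le R.
\end{equation}

Let $R$ be large, and tile $B(0,3)$ by a grid of squares $\theta$ of side $R^{-1/2}$ with centers $c_\theta$. Let $0\le\varphi_\theta\le1$ be rescaled translates of one smooth bump function, with $\varphi_\theta=1$ on $\theta$ and support in $3\theta$. For $\nu\in\frac13R^{1/2}\Z^2$, let $T=T_{\theta,\nu}$ be the open $R^{1/2+\delta}$-neighborhood of the line
\[
\{x:x'+x_3\nabla h(c_\theta)=\nu\}.
\]
This tube has direction $v(c_\theta)$, and the directions for distinct $\theta$ are $\gtrsim R^{-1/2}$ apart. Let $\T(\theta)$ be the set of these tubes for a given $\theta$, and let $\T=\bigcup_\theta\T(\theta)$. Expand $f_\theta$ in a Fourier series $\sum_\nu\alpha_{\theta,\nu}e(-\nu\cdot\xi)$ on $3\theta$, with $\alpha_{\theta,\nu}\in\C^A$, and set
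\[
f_T(\xi)=\alpha_{\theta,\nu}\,e(-\nu\cdot\xi)\varphi_\theta(\xi),\qquad\m(T)=|3\theta|\,|\alpha_{\theta,\nu}|^2.
\]
For $\U\subset\T$, put $f_\U=\sum_{T\in\U}f_T$ and $\m(\U)=\sum_{T\in\U}\m(T)$.

\begin{lem}\label{packets}
We have $f=f_\T$ and $\m(\T(\theta))=\|f_\theta\|_2^2$. For every $\U\subset\T$ the following hold.
\begin{enumerate}
\item $\|f_\U\|_2^2\lesssim\m(\U)$ and $[f_\U]_R\lesssim[f]_R$.
\item Each component of $f_\U$ is supported within $3R^{-1/2}$ of the support of the same component of $f$.
\item $\|Ef_T\|_\infty\lesssim R^{-1/2}\m(T)^{1/2}$ for every $T$, and for $|x|\le R$,
\[
\sum_{T\in\U,\ x\notin T}|Ef_T(x)|\lesssim R^{-100}\m(\U)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (2) is clear from the construction. The two identities and item (1) follow from Parseval's identity on each $3\theta$ and the bounded overlap of these squares. For (3), substitute $\xi=c_\theta+R^{-1/2}\zeta$ and integrate by parts. For $|x_3|\le R$ and every $N$, this gives
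\[
|Ef_T(x)|\le C_NR^{-1/2}\m(T)^{1/2}\big(1+R^{-1/2}|x'+x_3\nabla h(c_\theta)-\nu|\big)^{-N},
\]
and the case $N=0$ holds for all $x$. If $x\notin T$, the quantity in parentheses is at least $R^\delta$. Take $N$ large in terms of $\delta$ and sum by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{broad}}

For $z\in\C^A$, let $s_k(z)$ be the $k$-th largest of $|z_1|,\dots,|z_A|$. We have $|s_k(z)-s_k(z')|\le|z-z'|$ and
\begin{equation}\label{order}
s_{k+1}(z+z')\le s_k(z)+s_2(z')\qquad(1\le k<A).
\end{equation}
Indeed, at most $k-1$ coordinates of $z$ exceed $s_k(z)$ in modulus, and at most one coordinate of $z'$ exceeds $s_2(z')$.

Fix pairwise good points $a_1,\dots,a_A\in[-1,1]^2$. Call $f=(f_1,\dots,f_A)$ \emph{admissible at scale $R$} if each $f_j$ is supported in $B(a_j,r+R^{-1/4})$. Put
\[
\Psi_R(f)=\|f\|_2^{3+\delta}\,[f]_R^{1/4-\delta}.
\]

\begin{prop}\label{induct}
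There is an absolute constant $C_0$ such that the following holds for all small $\delta>0$. Let $1\le k\le A$ and $\beta_k=C_0\delta+3(1-\delta)^{k-1}$. If $f$ is admissible at scale $R\ge1$, then
\begin{equation}\label{goal}
\int_{B_R}s_k(Ef)^{p_0}\le M_kR^{\beta_k}\Psi_R(f),
\end{equation}
where $M_k$ depends only on $k$, $d$, $K$, $A$ and $\delta$.
\end{prop}

Theorem \ref{broad} follows at once. Choose $\delta$, and then $A$, so that $\beta_A\le\epsilon$. If $\tau_1,\dots,\tau_A$ are pairwise good squares with centers $a_j$, then $(f_{\tau_1},\dots,f_{\tau_A})$ is admissible at every scale. Apply \eqref{goal} with $k=A$, use \eqref{avg}, and sum over the $O(1)$ tuples.

We turn to the proof of Proposition \ref{induct}, which is by induction on $k$. Since $|Ef|\lesssim\|f\|_2$ and $\|f\|_2^{p_0}\lesssim\Psi_R(f)$, the left side of \eqref{goal} is always $O(R^3\Psi_R(f))$. This settles $k=1$.

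Assume that \eqref{goal} holds for some $k<A$. We prove it for $k+1$ by a second induction, on the radius. The trivial bound covers $R\le R_0$ for any fixed $R_0$, provided that $M_{k+1}$ is large. So let $R>R_0$, assume the estimate for $k+1$ at all radii up to $R/2$, and center $B_R$ at the origin. No implicit constant below depends on $M_{k+1}$.

For large $R_0$ we have $R^{1-\delta}\le R/2$ and $R^{-1/4}+3R^{-1/2}\le(R/2)^{-1/4}$. So by Lemma \ref{packets} and \eqref{avg}, every $f_\U$ is admissible at the scales $R'=R/2$ and $R'=R^{1-\delta}$, and
\begin{equation}\label{sub}
\Psi_{R'}(f_\U)\lesssim\m(\U)^{(3+\delta)/2}\,[f]_R^{1/4-\delta}.
\end{equation}

\begin{thm}[{\cite[Corollary 1.7]{Guth16}}]\label{partition}
Let $\phi\ge0$ be integrable on $\R^3$, and let $D\ge1$. There is a nonzero polynomial of degree at most $D$, which is a product of non-singular polynomials, whose zero set $Z$ has the following property. The set $\R^3\setminus Z$ is a disjoint union of $\simeq D^3$ open sets $O_i$, and the integrals $\int_{O_i}\phi$ agree up to a factor of $2$.
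\end{thm}

For such a polynomial the non-singular points are dense in $Z$ \cite{Guth16}. We apply the theorem with
\[
D=R^{\delta^2},\qquad\phi=1_{B_R}\,s_{k+1}(Ef)^{p_0},\qquad\mathcal I:=\int\phi,
\]
and we may assume that $\mathcal I>0$. Let $W$ be the open $R^{1/2+\delta}$-neighborhood of $Z$, and put $O_i'=(O_i\cap B_R)\setminus W$. We are in the \emph{cellular case} if $\int_W\phi\le\mathcal I/2$, and in the \emph{wall case} otherwise.

\subsection{The cellular case}
Every $O_i'$ has $\int_{O_i'}\phi\lesssim D^{-3}\mathcal I$, and these integrals add up to at least $\mathcal I/2$. So $\int_{O_i'}\phi\gtrsim D^{-3}\mathcal I$ for $\gtrsim D^3$ indices $i$.

Let $\T_i$ be the set of tubes that meet $O_i'$. If $x\in T\cap O_i'$, then the ball $B(x,R^{1/2+\delta})$ misses $Z$. It therefore lies in $O_i$, and so the axis of $T$ meets $O_i$. A line meets at most $D+1$ of the sets $O_i$, whence $\sum_i\m(\T_i)\le(D+1)\|f\|_2^2$. We can thus fix one index $i$ with
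\[
\int_{O_i'}\phi\gtrsim D^{-3}\mathcal I\qquad\text{and}\qquad\m(\T_i)\lesssim D^{-2}\|f\|_2^2.
\]
On $O_i'$ we have $Ef=Ef_{\T_i}+O(R^{-100}\|f\|_2)$. Cover $B_R$ by $O(1)$ balls of radius $R/2$, and use the induction on the radius together with \eqref{sub}. We obtain
\[
\mathcal I\lesssim D^3\int_{B_R}s_{k+1}(Ef_{\T_i})^{p_0}+\Psi_R(f)\lesssim\big(D^{-\delta}M_{k+1}R^{\beta_{k+1}}+1\big)\Psi_R(f).
\]
Since $D^{-\delta}=R^{-\delta^3}$, this gives \eqref{goal} for $k+1$ if we choose $R_0$ large and then $M_{k+1}$ large.

\subsection{The wall case}
Cover $B_R$ by $O(R^{3\delta})$ boundedly overlapping balls $B$ of radius $R^{1-\delta}$. Consider the tubes $T\in\T$ that meet $B\cap W$. Put $T$ in $\T_{B,-}$ if, at every non-singular point of $Z\cap2B\cap10T$, its direction makes an angle at most $R^{-1/2+2\delta}$ with the tangent plane of $Z$. Otherwise put $T$ in $\T_{B,+}$.

The following two facts concern only tubes and varieties. The second uses that the directions $v(c_\theta)$ are $\gtrsim R^{-1/2}$ apart.

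\begin{lem}[{\cite[Lemmas 3.5 and 3.6]{Guth16}}]\label{tubes}
Each tube belongs to $\lesssim D^{O(1)}=R^{O(\delta^2)}$ of the sets $\T_{B,+}$. For each $B$, the number of $\theta$ with $\T_{B,-}\cap\T(\theta)\ne\emptyset$ is $\lesssim R^{1/2+O(\delta)}$.
\end{lem}

Write $f_{B,\pm}=f_{\T_{B,\pm}}$ and $W_B=B\cap W\cap B_R$. Every tube through a point of $W_B$ lies in exactly one of $\T_{B,+}$ and $\T_{B,-}$. So Lemma \ref{packets} and \eqref{order} give
\begin{equation}\label{split}
s_{k+1}(Ef)\le s_k(Ef_{B,+})+s_2(Ef_{B,-})+O(R^{-100}\|f\|_2)\qquad\text{on }W_B.
\end{equation}
We will prove that, for an absolute constant $C_0$,
\begin{align}
\sum_B\int_Bs_k(Ef_{B,+})^{p_0}&\lesssim M_kR^{(1-\delta)\beta_k+C_0\delta^2}\Psi_R(f),\label{trans}\\
\sum_B\int_{W_B}s_2(Ef_{B,-})^{p_0}&\lesssim R^{C_0\delta}\Psi_R(f).\label{tang}
\end{align}
Note that $(1-\delta)\beta_k+C_0\delta^2=\beta_{k+1}\ge C_0\delta$. Hence \eqref{split}, \eqref{trans} and \eqref{tang} imply $\mathcal I\lesssim(M_k+1)R^{\beta_{k+1}}\Psi_R(f)$. This closes the induction if $M_{k+1}$ is large.

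\subsubsection{The transverse wave packets}
Apply \eqref{goal} for $k$ on each ball $B$, and use \eqref{sub}. The left side of \eqref{trans} is
\[
\lesssim M_kR^{(1-\delta)\beta_k}\Big(\sum_B\m(\T_{B,+})\Big)^{(3+\delta)/2}[f]_R^{1/4-\delta}.
\]
By Lemma \ref{tubes}, $\sum_B\m(\T_{B,+})\lesssim R^{O(\delta^2)}\|f\|_2^2$. This proves \eqref{trans}.

\subsubsection{The tangential wave packets}
Fix $B$ and put $\m=\m(\T_{B,-})$.

\begin{lem}\label{L4}
We have $\int_{W_B}s_2(Ef_{B,-})^4\lesssim R^{-1/2+O(\delta)}\m^2$.
\end{lem}

\begin{proof}
Since $s_2(z)^4\le\sum_{i\ne j}|z_iz_j|^2$, it suffices to bound the integral of $|g_1g_2|^2$ over $W_B$, where $g_1,g_2$ are two distinct components of $Ef_{B,-}$. Relabel so that they are the first two. Let $g_{j,T}$ be the $j$-th component of $Ef_T$, and let $\U_j$ be the set of $T\in\T_{B,-}$ with $g_{j,T}\ne0$. If $T\in\U_j\cap\T(\theta)$, then $c_\theta\in B(a_j,2r)$, because $R$ is large.

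Cover $W_B$ by grid cubes $Q$ of side $R^{1/2}$ that meet it, and let $\U_j(Q)$ be the set of tubes of $\U_j$ that meet $Q$. By Lemma \ref{packets}, on $Q\cap W_B$ we have $|g_j|\lesssim\m^{1/2}$ and
\[
g_j=\sum_{T\in\U_j(Q)}g_{j,T}+O(R^{-100}\m^{1/2}).
\]
These error terms contribute $O(R^{-100}\m^2)$ in total, and we drop them.

Fix $Q$, and choose a non-singular point of $Z$ within $2R^{1/2+\delta}$ of $Q\cap W_B$. It lies in $2B\cap10T$ for every $T\in\U_1(Q)\cup\U_2(Q)$. If $n$ is the unit normal to $Z$ at this point, then
\begin{equation}\label{plane}
|n\cdot v(c_\theta)|\lesssim R^{-1/2+2\delta}\qquad\text{whenever }\T(\theta)\text{ meets }\U_1(Q)\cup\U_2(Q).
\end{equation}

Take a function $\psi_Q$ with $|\psi_Q|\ge1$ on $Q$, with $\|\psi_Q\|_2^2\lesssim R^{3/2}$, and with Fourier support in $B(0,R^{-1/2})$. For $T_j\in\U_j(Q)\cap\T(\theta_j)$, the function $\psi_Qg_{1,T_1}g_{2,T_2}$ has Fourier support within $O(R^{-1/2})$ of $\Phi(c_{\theta_1})+\Phi(c_{\theta_2})$. Suppose that this support meets the one for another pair $(T_1',T_2')$. Then \eqref{plane} and Lemma \ref{four} give $|c_{\theta_j}-c_{\theta_j'}|\lesssim R^{-1/2+2\delta}$ for $j=1,2$. Also, only $O(R^{2\delta})$ tubes of each $\T(\theta)$ meet $Q$. So each of these supports meets $\lesssim R^{O(\delta)}$ of the others. By Plancherel's theorem and the bound $\|g_{j,T}\|_\infty\lesssim R^{-1/2}\m(T)^{1/2}$,
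\begin{align*}
\int_Q\Big|\sum_{T_1\in\U_1(Q)}\sum_{T_2\in\U_2(Q)}g_{1,T_1}g_{2,T_2}\Big|^2
&\lesssim R^{O(\delta)}\sum_{T_1,T_2}\|\psi_Qg_{1,T_1}g_{2,T_2}\|_2^2\\
&\lesssim R^{-1/2+O(\delta)}\,\m(\U_1(Q))\,\m(\U_2(Q)).
\end{align*}

By the first claim of Lemma \ref{four}, any $T_1\in\U_1$ and $T_2\in\U_2$ make an angle $\gtrsim1$. So $O(R^{3\delta})$ cubes $Q$ meet both of them. Summing over $Q$ proves the lemma.
\end{proof}

Plancherel's theorem in $x'$ gives $\int_{B_R}|Ef_{B,-}|^2\lesssim R\,\m$. Since $p_0=\frac38\cdot2+\frac58\cdot4$, H\"older's inequality and Lemma \ref{L4} yield
\[
\int_{W_B}s_2(Ef_{B,-})^{p_0}\lesssim(R\,\m)^{3/8}\big(R^{-1/2+O(\delta)}\m^2\big)^{5/8}=R^{1/16+O(\delta)}\m^{13/8}.
\]
We have $\m\le\|f\|_2^2$. Since $\m(\T(\theta))\le R^{-1}[f]_R^2$, Lemma \ref{tubes} also gives $\m\lesssim R^{-1/2+O(\delta)}[f]_R^2$. Therefore
\[
\m^{13/8}=\m^{(3+\delta)/2}\,\m^{(1/4-\delta)/2}\lesssim R^{-1/16+O(\delta)}\Psi_R(f).
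\]
Summing over the $O(R^{3\delta})$ balls $B$ proves \eqref{tang}. This completes the proof of Proposition \ref{induct}, and with it the proofs of Theorems \ref{broad}, \ref{poly} and \ref{main}. \qed

\end{document}
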